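# A short proof of the eigenvalue one theorem for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiss and Lutowski proved that if a non-trivial finite group $G$ of real matrices of odd size is irreducible and is normalized by a matrix $n$ of finite order, then some element of $Gn$ has eigenvalue $1$. We give a short proof. The classification of finite simple groups is still used, but a determinant argument, applied to an element that interchanges two opposite unipotent subgroups, replaces all the character theory of groups of Lie type.

## 1. Introduction

**Theorem.** *Let $\rho\colon G\to \mathrm{GL}(V)$ be a non-trivial irreducible representation of a finite group on a real vector space of odd dimension. Let $n\in \mathrm{GL}(V)$ have finite order and normalize $\rho(G)$. Then $\rho(g)n$ has eigenvalue $1$ for some $g\in G$.*

**Previous work.** For integral representations this was conjectured by Dekimpe, De Rock and Penninckx [DDP], in connection with the $R_\infty$-property of flat manifolds. Lutowski and Szczepański [LS] proved their conjecture for groups with a non-trivial abelian normal subgroup. The full theorem is due to Hiss and Lutowski [HL1, Theorem 1.1.5]. Their proof, the only previous one known to us, occupies two papers.

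The first paper [HL1] reduces to simple groups and settles the alternating and sporadic groups. It then treats Lie type in odd characteristic, using Harish-Chandra theory, centralizer bounds and computations in Weyl groups. The second paper [HL2] treats characteristic $2$, using Deligne–Lusztig theory, Lusztig's Jordan decomposition of characters and extensive computer calculations.

**What is new.** The new ingredient is Lemma 1 together with its application in Section 3. It settles all groups of Lie type in odd characteristic in one line, and characteristic $2$ in three short cases. It needs no information about the irreducible characters of these groups, no estimates and no computer calculations.

The reduction in Section 5 follows the outline of [HL1, Section 3], and the involution argument in Section 4 is from [HL1, Section 4]. Torus orbits of linear characters, which we use in one rank-one case, also appear in [HL2, Section 3]. We prove all of these steps here and assume no result of [HL1] or [HL2].

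Besides elementary representation theory and the classification, we quote only standard structural facts about simple groups. These are (F1)–(F5) below and the usual descriptions of $\mathrm{PSL}_2$, $\mathrm{PSL}_3$, $\mathrm{PSU}_3$ and the Suzuki groups.

**Conventions.** We identify $G$ with $\rho(G)$. We write $V^H$ for the fixed space of a group $H$. For a $2$-group $H$, the Frattini subgroup $\Phi(H)$ is generated by the squares and contains $[H,H]$. We use two elementary facts.

- **(D)** A real matrix of finite order has determinant $(-1)^m$, where $m$ is the multiplicity of the eigenvalue $-1$. If it has odd size and determinant $1$, it has eigenvalue $1$. Both statements follow by pairing the non-real eigenvalues.
- **(S)** Every endomorphism of an irreducible real module of odd dimension is a scalar, because it has a real eigenvalue. Such a module is therefore absolutely irreducible.

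## 2. Two lemmas

Put
$$A=\langle G,n\rangle,\qquad Y=Gn .$$
The group $A$ is finite, so we may replace $n$ by any element of $Y$. Since $-n$ satisfies the same hypotheses as $n$, the theorem for $(G,V)$ is equivalent to the assertion that the following hypothesis fails for every $n$:

$$\text{no element of } Y \text{ has eigenvalue } -1. \tag{$*$}$$

**Lemma 1.** *Assume $(*)$.*

(a) *If $y\in Y$, $v\in V$ and $y^2v=v$, then $yv=v$.*

(b) *Let $W\le V$ be invariant under some element of $Y$. Then every $a\in A$ with $aW=W$ has determinant $1$ on $W$.*

(c) *Let $R\le G$ be normalized by $n$, with $\dim V^R$ odd. If $y\in Y$ and $y^2$ normalizes $R$, then $\langle R,y\rangle$ fixes a non-zero vector.*

*Proof.* (a) We have $y(v-yv)=-(v-yv)$, so $v-yv=0$.

(b) Let $m\in Y$ preserve $W$, and write $a=(gm)m^i$ with $g\in G$ and $i\in\mathbb Z$. Both $m$ and $gm$ lie in $Y$ and preserve $W$. By $(*)$ and (D), both have determinant $1$ on $W$.

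(c) By (b), $y^2$ has determinant $1$ on the odd-dimensional space $V^R$. By (D), it fixes a non-zero $v\in V^R$. By (a), $yv=v$. ∎

The following standard lemma supplies suitable subgroups $R$.

**Lemma 2.** *Let a finite group $H$ act linearly on a real vector space $W$ of odd dimension.*

(a) *If $|H|$ is odd, then $\dim W^H$ is odd.*

(b) *If $H$ is a $2$-group, then $\dim W^{\Phi(H)}$ is odd.*

*Proof.* (a) Pairing each $h\neq1$ with $h^{-1}$ gives
$$|H|\dim W^H=\sum_{h\in H}\operatorname{tr}(h)=\dim W+2s .$$
Here $s$ is a rational algebraic integer, hence an integer.

(b) By (S), an irreducible submodule of odd dimension is absolutely irreducible, so its dimension divides $|H|$ and equals $1$. Then $H$ acts on it by signs, so it lies in $W^{\Phi(H)}$. Hence an $H$-invariant complement to $W^{\Phi(H)}$ is a sum of irreducible submodules of even dimension. ∎

## 3. Groups of Lie type

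In this section $G$ is a simple Chevalley or twisted group in characteristic $p$, the Suzuki and Ree groups included. We regard $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and $\mathrm{PSL}_3(2)$ as $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSL}_2(8)$ and $\mathrm{PSL}_2(7)$, respectively. We exclude $\mathrm{Sp}_{2m}(2)$ for $m\ge3$, the group $F_4(2)$ and the Tits group ${}^2F_4(2)'$. These are treated in Section 4.

The Weyl group of the $BN$-pair of $G$ is an irreducible finite Coxeter group. We take its roots to be unit vectors, and write $s_\alpha$ for the reflection and $X_\alpha$ for the root subgroup belonging to a root $\alpha$. Let $U$ and $U^-$ be the subgroups generated by the positive and the negative root subgroups, and let $T$ be the Cartan subgroup.

- **(F1)** The groups $U$ and $U^-$ are $p$-groups and generate $G$. The group $T$ has order prime to $p$ and normalizes both. Some $w\in G$ normalizes $T$ and interchanges $U$ and $U^-$ by conjugation. Each $\langle X_\alpha,X_{-\alpha}\rangle$ contains an element conjugating every $X_\beta$ to $X_{s_\alpha\beta}$. See [C, Chapters 7, 8 and 13].
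- **(F2)** Every automorphism of $G$ is a product of inner, diagonal, field and graph automorphisms. The last three kinds preserve $U$, $U^-$ and $T$. This is Steinberg's theorem [GLS, Theorem 2.5.1].
- **(F3)** Let $p=2$, and let $\alpha\neq\beta$ belong to a common simple system. Then $X_\gamma\le[X_\alpha,X_\beta]$ for every root $\gamma$ *between* $\alpha$ and $\beta$, meaning $\gamma=a\alpha+b\beta$ with $a,b>0$.

The commutator relation (F3) holds for every rank-two group other than $B_2(2)$, $G_2(2)$, $G_2(3)$ and ${}^2F_4(2)$. See [Ab, Lemma 18 and Proposition 7], and [B] for this formulation. Our exclusions ensure that none of these four occurs when $p=2$.

**Proposition 3.** *For these groups $G$, hypothesis $(*)$ is impossible.*

*Proof.* Assume $(*)$. By (F2), we may choose $n$ to normalize $U$, $U^-$ and $T$. Then
$$y=wn\in Y$$
normalizes $T$ and interchanges $U$ and $U^-$. In particular, $y^2$ normalizes $U$. Since $V^G=0$, Lemma 1(c) gives:

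$$\text{if } R\in\{U,\Phi(U)\}\text{ and }\dim V^R\text{ is odd, then }\langle R,\,yRy^{-1}\rangle\neq G. \tag{1}$$

**Case 1: $p$ is odd.** By Lemma 2(a), $\dim V^U$ is odd, and $\langle U,U^-\rangle=G$ contradicts (1).

From now on $p=2$, so $\dim V^{\Phi(U)}$ is odd by Lemma 2(b).

**Case 2: the Weyl group is not of type $A_1$ or $A_2$.** By (1), it suffices to show that $H=\langle\Phi(U),\Phi(U^-)\rangle$ equals $G$. Call a root $\gamma$ *good* if $X_\gamma$ and $X_{-\gamma}$ lie in $H$. There are two ways to obtain good roots.

(i) If two positive roots $\alpha,\beta$ belong to a common simple system, every root between them is good. This is (F3), applied to $\alpha,\beta$ and to $-\alpha,-\beta$.

(ii) If $\gamma$ and $\delta$ are good, then so is $s_\gamma\delta$, by (F1).

We first find a good simple root. Suppose the Coxeter diagram has an edge with label $m\geq4$. List the positive roots in the corresponding plane in angular order as $\gamma_1,\dots,\gamma_m$. Then $\gamma_2$ and $\gamma_3$ are good by (i), so the simple root $\gamma_1=-s_{\gamma_2}\gamma_3$ is good.

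Otherwise the diagram has a subdiagram $\alpha_1,\alpha_2,\alpha_3$ of type $A_3$. By (i), $\gamma=\alpha_1+\alpha_2$ is good. So is $\gamma+\alpha_3$, because $\{\gamma,\alpha_3\}=s_{\alpha_1}\{\alpha_2,\alpha_3\}$ lies in a simple system. Hence $\alpha_3=s_\gamma(\gamma+\alpha_3)$ is good.

Now let $\alpha$ be a good simple root and $\beta$ an adjacent simple root. Then $s_\alpha\beta$ is good by (i), so $\beta$ is good by (ii). The diagram is connected, so all simple roots are good. By (ii) all roots are good, and $H=G$.

The groups with Weyl group of type $A_1$ or $A_2$ are those in the next two cases.

**Case 3: $G=\mathrm{PSL}_2(q)$ or ${}^2B_2(q)$, with $q$ even.** Here $U/\Phi(U)\cong(\mathbb F_q,+)$, and $T$ acts on it as the full group of multiplications by $\mathbb F_q^\times$. So $T$ is transitive on the non-trivial homomorphisms $\psi\colon U\to\{\pm1\}$. Write
$$V^{\Phi(U)}=V^U\oplus\bigoplus_{\psi\ne1}V_\psi ,$$
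where $U$ acts on $V_\psi$ through $\psi$.

The element $n$ permutes the spaces $V_\psi$ with $\psi\neq1$, so each of them is invariant under some element of $Tn\subseteq Y$. Some element of $U$ acts on $V_\psi$ as $-1$, so $\dim V_\psi$ is even by Lemma 1(b). Therefore $\dim V^U$ is odd, contradicting (1).

**Case 4: $G=\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$, with $q\geq4$ even.** Put
$$R=\Phi(U)T,\qquad L=\langle\Phi(U),\Phi(U^-),T\rangle .$$
Lemma 2(a), applied to $T$ acting on $V^{\Phi(U)}$, shows that $\dim V^R$ is odd. By Lemma 1(c), some $v\ne0$ is fixed by $R$ and $y$, and hence by $L$.

In the usual triangular matrix form, $\Phi(U)$ and $\Phi(U^-)$ are the transvection groups in the two corners. They generate $\mathrm{SL}_2(q)$ acting on the first and last coordinates, and $T$ is the diagonal subgroup. Thus, after a change of basis, $L$ is the stabilizer in $G$ of a decomposition
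$$\langle e_1\rangle\oplus\langle e_2,e_3\rangle$$
of the natural module. In the unitary case we take $e_1,e_2,e_3$ orthonormal.

The two summands are the only proper non-zero $L$-invariant subspaces, so $N_G(L)=L$. Since $y$ normalizes $L$ and $A=G\langle y\rangle$, we obtain $N_A(L)=L\langle y\rangle$. In particular, $N_A(L)$ fixes $v$.

Let $L_2$ be the stabilizer in $G$ of $\langle e_2\rangle\oplus\langle e_1,e_3\rangle$. Modulo inner automorphisms, every automorphism of $G$ is a product of conjugation by a diagonal matrix, an entrywise field automorphism and possibly the inverse-transpose map, all taken in the basis $e_1,e_2,e_3$. These preserve both $L$ and $L_2$. The permutation matrix exchanging $e_1$ and $e_2$ defines an element of $G$, since $q$ is even. Consequently some $z\in Y$ interchanges $L$ and $L_2$.

Now $z^2\in N_A(L)$ fixes $v$, so $zv=v$ by Lemma 1(a). Hence $H=\langle L,L_2\rangle$ fixes $v$. We show that $H=G$, which contradicts $V^G=0$.

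In the linear case, $H$ contains the elementary matrices in positions $23$, $32$, $13$ and $31$, and these generate $G$.

In the unitary case, the isotropic points with non-zero first coordinate are the points $\langle e_1+x\rangle$ with $x$ a unit vector in $\langle e_2,e_3\rangle$. They form one orbit under $\mathrm{SU}_2(q)\le L$. Likewise, the isotropic points with non-zero second coordinate form one $L_2$-orbit. These two orbits cover all isotropic points, and both contain $\langle e_1+e_2\rangle$. So $H$ is transitive on the isotropic points. As $\Phi(U)\le H$ contains all transvections centred at one such point, $H$ contains all transvections. These generate the simple group $G$. ∎

## 4. The other simple groups

By the classification, the remaining non-abelian simple groups are the alternating groups of degree at least $7$, the sporadic groups, $\mathrm{Sp}_{2m}(2)$ for $m\geq3$, $F_4(2)$ and the Tits group. We use the following facts; see [At] and [GLS].

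- **(F4)** For each of these except the Tits group, $\mathrm{Aut}(G)$ is either $\mathrm{Inn}(G)$ or a split extension of $\mathrm{Inn}(G)$ by a group of order $2$.
- **(F5)** For the Tits group, $\mathrm{Inn}(G)$ has index $2$ in $\mathrm{Aut}(G)={}^2F_4(2)$. The latter has a maximal subgroup that is a Frobenius group $13{:}12$.

**Proposition 4.** *For these groups $G$, hypothesis $(*)$ is impossible.*

*Proof.* Suppose $y\in Y$ induces an automorphism of $G$ of even order $2k$. By (S), $y^{2k}$ is a real scalar. Its determinant is $(\det y^k)^2=1$ and $\dim V$ is odd, so $y^{2k}=1$.

In particular, if some $y\in Y$ induces an automorphism of order $2$, then $y$ is an involution and has eigenvalue $-1$. Since $|G|$ is even, such a $y$ exists whenever $n$ induces an inner automorphism. By (F4), it also exists in all other cases, unless $G$ is the Tits group.

So let $G$ be the Tits group, and let $n$ induce an outer automorphism. The maximal subgroup $13{:}12$ is not contained in $\mathrm{Inn}(G)$, but its subgroup of order $13$ is. Hence some $y\in Y$ induces an automorphism of order $12$ that acts faithfully on a subgroup $\langle x\rangle\le G$ of order $13$. As above, $y^{12}=1$.

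Take an eigenvector $v\in\mathbb C\otimes V$ of $x$ with eigenvalue different from $1$. The vectors $v,yv,\dots,y^{11}v$ are eigenvectors of $x$ with distinct eigenvalues. So $\sum_{i=0}^{11}(-1)^iy^iv$ is non-zero, and $y$ sends it to its negative. ∎

Propositions 3 and 4 prove the theorem for all non-abelian simple groups.

## 5. Proof of the theorem

We use induction on $|G|$, where $1\neq G\le \mathrm{GL}(V)$. Let $N$ be a minimal normal subgroup of $A$ contained in $G$. The space $V^N$ is proper and $G$-invariant, so $V^N=0$.

**Suppose first that $N\neq G$.** By Clifford's theorem, $G$ permutes the isotypic components of $V|_N$ transitively. They therefore have odd dimension. After changing $n$ within $Gn$, we may assume that $n$ preserves one of them. Inside this component choose an irreducible $N\langle n\rangle$-submodule $W$ of odd dimension.

We claim that $W|_N$ is irreducible. It is a sum of $e$ copies of one irreducible module of odd dimension. So by (S), $E=\mathrm{End}_N(W)$ is the algebra of real $e\times e$ matrices. By the Skolem–Noether theorem, conjugation by $n$ acts on $E$ as conjugation by some $a\in E^\times$. In particular $n$ commutes with $a$, so $a$ is a scalar by (S). Thus $n$ centralizes $E$, and (S) gives $E=\mathbb R$. Hence $e=1$, as claimed.

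Since $N$ acts non-trivially on $W$, induction yields an element of $Nn\subseteq Gn$ with eigenvalue $1$ on $W$.

**Now suppose that $N=G$.** If $G$ is abelian, it consists of scalars by (S). Then $G=\{\pm1\}$, $\dim V=1$ and $1\in Gn$.

Otherwise $G=S^k$ for a non-abelian simple group $S$, and $n$ permutes the factors cyclically. Sections 3 and 4 settle the case $k=1$, so let $k>1$. Identifying the factors by means of powers of $n$, we have
$$n(s_1,\dots,s_k)n^{-1}=(\sigma(s_k),s_1,\dots,s_{k-1}) \tag{2}$$
for some $\sigma\in\mathrm{Aut}(S)$.

The restriction of $V$ to the first factor is isotypic, with an irreducible constituent $M_1$ of odd dimension. By (S), $V\cong M_1\otimes\mathrm{Hom}_S(M_1,V)$, where the second tensor factor is an irreducible module for $S^{k-1}$. Repeating this gives $V\cong M_1\otimes\dots\otimes M_k$.

By (2), all the $M_i$ are isomorphic to one non-trivial irreducible $S$-module $M$, and $M$ is isomorphic to its twist by $\sigma$. So we may take $V=M^{\otimes k}$ and $S\le \mathrm{GL}(M)$, and choose $b\in\mathrm{GL}(M)$ with $bsb^{-1}=\sigma(s)$ for all $s\in S$. The operator
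$$x_1\otimes\dots\otimes x_k\longmapsto bx_k\otimes x_1\otimes\dots\otimes x_{k-1}$$
also induces the automorphism (2). By (S) it is a scalar multiple of $n$, and after rescaling $b$ it equals $n$.

Then $n^k=b^{\otimes k}$. If $n^j=1$ with $j\geq1$, then $(b^j)^{\otimes k}=1$, which forces $b^j=\pm1$. So $b$ has finite order. By induction, there are $s\in S$ and $0\ne x\in M$ with $sbx=x$. The element $(s,1,\dots,1)n\in Gn$ fixes the non-zero vector $x\otimes\dots\otimes x$. This completes the proof. ∎
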